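\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kos}{/\!\!/}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

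\title[Hochschild cohomology of Hecke algebras]{Finite generation of Hochschild cohomology of Hecke algebras of symmetric groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $p>0$ and $H$ be the Iwahori-Hecke algebra of a symmetric group over $F$, with any nonzero parameter. We prove that the Hochschild cohomology of $H$ is noetherian, and that $\Ext^*_H(M,M')$ is finitely generated over it for all finite dimensional modules $M,M'$. For a block of weight $d$ and quantum characteristic $e$, we construct classes of degree $2b(ep^a-1)$, where $bp^a\le d$, over which all these modules are finite. The classes are obtained by lifting the periodic resolution of a zigzag algebra to a Turner double, and their iterated mapping cone is controlled by Brauer quotients.
\end{abstract}

\maketitle

\section*{Introduction}

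Finite generation of cohomology is what allows modules over a finite dimensional algebra to be studied through their support varieties. It holds for finite groups \cite{Ev,Ve} and finite group schemes \cite{FS}. For a general algebra it is expressed by a condition on Hochschild cohomology, called (Fg) (see \cite{EHSST,SS} and Definition \ref{def:fg}). This condition can fail, even for symmetric algebras.

The Iwahori-Hecke algebra $H_q(\Sy_m)$ is a deformation of the group algebra of the symmetric group, and it is natural to ask whether it satisfies (Fg). In characteristic zero, Benson, Erdmann and Mikaelian computed its cohomology ring \cite{BEM}, Linckelmann proved (Fg) \cite{Li}, and Nakano and Xiang developed the support varieties \cite{NX}. The argument there reduces the problem to tensor powers of $H_q(\Sy_e)$, where $e$ is the quantum characteristic. In characteristic $p$ this reduction breaks down once $m\ge ep$, and the proofs for groups are not available because the algebra has no comultiplication in general. Some blocks can be treated: tame blocks were studied in \cite{ScS}, blocks of weight less than $p$ reduce to wreath products, and $q=1$ is the group case. To our knowledge, the general case has remained open. In this paper we settle it.

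Our plan resembles the work of Cao, Shen and Wang on double Ore extensions \cite{CSW}. To understand a twisted product of two algebras, they start from the Koszul resolution of the base, lift the matrix-valued structure maps to it through tensor powers, and form an iterated mapping cone of the lifts. Their homological invariants are read off from the top term of the resolution. We work with another kind of twisted product, the Turner double $T$ \cite{Tu}. It lies between the $d$-th divided and symmetric powers of a matrix algebra over a zigzag algebra $Z$. The algebra $Z$ has a periodic resolution whose top term is $Z$ itself. We lift the projection onto this term through the $d$-th tensor power and study the iterated mapping cone of the resulting maps.

The first main result concerns the Turner double $T$ with parameters $e\geq2$ and $n\ge d\ge1$ (see Definition \ref{def:T}).

\begin{theorem}(Theorem \ref{thm:T})
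There are classes
$$c_{a,b}\in \HH^{2b(ep^a-1)}(T),\qquad a\ge0,\quad b\ge1,\quad bp^a\le d,$$
such that $\HH^*(T)$ and $\Ext^*_T(M,M')$, for all finite dimensional $M,M'$, are finitely generated modules over the polynomial ring in the $c_{a,b}$. None of these classes can be omitted.
\end{theorem}

Chuang and Rouquier \cite{CR} and Evseev and Kleshchev \cite{EK1} showed that each non-simple block of $H_q(\Sy_m)$ is derived equivalent to a Turner double. This gives the second main result.

\begin{theorem}(Theorem \ref{thm:H})
Let $F$ be a field of characteristic $p>0$. Then $H_q(\Sy_m)$ satisfies (Fg) for every $q\in F^\times$ and every $m$.
\end{theorem}

The same follows for Hecke algebras of type $B$ with separated parameters (see Corollary \ref{cor:B}). We do not treat the remaining parameters or the other types.

Several further ideas come from earlier work. Since divided powers are not exact, we apply them to simplicial and cosimplicial objects, following Dold and Puppe \cite{DP}. Taking a tensor power of a cohomology class is the idea behind the Evens norm. Testing complexes of permutation modules by Brauer quotients is due to Bouc \cite{Bo}, and is the basis of the work of Balmer and Gallauer \cite{BG}. Symmetric products of the $2$-sphere appear in a related setting in \cite{MM}.

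The paper has four sections. Section 1 collects notations and known results. In Section 2, we build a differential graded model of $T$, lift the resolution of $Z$ to it, and prove a finiteness criterion for iterated mapping cones. In Section 3, we construct the classes $c_{a,b}$ and prove the main results. Section 4 contains two computations that are postponed (Lemma \ref{lem:model} and Lemma \ref{lem:Brc}).

\section{Preliminaries}

Let $F$ be a field and $q\in F^\times$. The Hecke algebra $H_q(\Sy_m)$ is the quotient of the group algebra of the braid group on $m$ strands by the relations $(g_i-q)(g_i+1)=0$ for the standard generators $g_i$. The \emph{quantum characteristic} is the least $e\ge 2$ with $1+q+\cdots+q^{e-1}=0$. If there is no such $e$, the algebra is split semisimple. Otherwise each block has a \emph{weight} $d\geq0$, and blocks of weight zero are matrix algebras.

\begin{definition}\label{def:fg}
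A finite dimensional algebra $\Lambda$ satisfies \emph{(Fg)} if $\HH^*(\Lambda)$ is noetherian and $\Ext^*_\Lambda(M,M')$ is a finitely generated $\HH^*(\Lambda)$-module for all finite dimensional modules $M,M'$.
\end{definition}

\subsection{Notations}
We write $k=\mathbb F_p$, and work over $k$ unless another ring is specified. Modules are right modules, and $(-)^*$ is the linear dual.

Complexes are cohomologically graded. They carry a second grading, the \emph{weight}, which is preserved by all maps and does not contribute to signs. (It is unrelated to the weight of a block.) We write $M[i]$ for the shift of a complex, and $M\sh t$ for $M$ with weights raised by $t$. All our dg algebras $B$ are finite dimensional with nonnegative weights, and their weight zero part $B_0$ lies in degree zero. For dg modules $M,M'$, put
$$E_B(M,M')=\bigoplus\nolimits_{i,t}\Hom_{D(B)}(M,M'[i]\sh t).$$
Then $E_B(M,B_0^*)$ is the graded dual of the cohomology of $M\otimes^L_BB_0$.

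An \emph{operator} on $B$ is a morphism $c:B\to B[i]\sh t$ in the derived category of dg bimodules, with $i$ even and $t>0$. Operators give natural transformations on $D(B)$. Hence $c_1,\dots,c_s$ make each $E_B(M,M')$ a module over the polynomial ring $k[c_1,\dots,c_s]$. The iterated mapping cone is
$$M\kos(c_1,\dots,c_s)=M\otimes^L_B\Cone(c_1)\otimes_B^L\cdots\otimes^L_B\Cone(c_s).$$
The following criterion is standard.

\begin{lemma}\label{lem:kos}
Let $M,M'$ be finite dimensional dg $B$-modules. Then $E_B(M,M')$ is finitely generated over $k[c_1,\dots,c_s]$ if and only if $E_B(M\kos(c_1,\dots,c_s),M')$ is finite dimensional.
\end{lemma}
\begin{proof}
Put $E_j=E_B(M\kos(c_1,\dots,c_j),M')$. Up to shifts, there are exact sequences of modules
$$0\to E_{j-1}/c_jE_{j-1}\to E_j\to\{x\in E_{j-1}\mid c_jx=0\}\to0.$$
If $E_0$ is finitely generated, then inductively $E_j$ is finitely generated and is killed by powers of $c_1,\dots,c_j$. So $E_s$ is finite dimensional.

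Conversely, if $E_j$ is finitely generated, then so is $E_{j-1}/c_jE_{j-1}$. The grading of $E_{j-1}$ by $t$ is bounded below, and $c_j$ raises $t$. By the graded Nakayama lemma, $E_{j-1}$ is finitely generated. Now use descending induction on $j$.
\end{proof}

For a graded algebra or bimodule $\Lambda$, let $\Lambda^{\dg}$ denote $\Lambda$ with zero differential, and with both degree and weight equal to the given grading. Dg bimodules over $\Lambda^{\dg}$ are the same as complexes of graded $\Lambda$-bimodules. One puts an element of degree $i$ and weight $t$ in position $i-t$, and multiplies the left action of $x\in\Lambda$ on it by $(-1)^{(i-t)|x|}$. Thus an operator $\Lambda^{\dg}\to\Lambda^{\dg}[i]\sh t$ with $t$ even is a class in $\HH^{i+t}(\Lambda)$. For finite dimensional graded modules, $E_{\Lambda^{\dg}}(M,M')=\Ext^*_\Lambda(M,M')$.

Let $\sN$ be the normalized cochain functor on cosimplicial modules, and let $\sK$ be its Dold-Kan inverse. The dual of the shuffle map,
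$$\nabla:\sN(V\otimes V')\to\sN V\otimes\sN V',$$
is a natural surjective quasi-isomorphism. It is associative and symmetric, is left inverse to the Alexander-Whitney map, and is compatible with Alexander-Whitney products (see \cite[Chapter 5]{AM}). We use the following consequences.
\begin{itemize}
\item $\sN$ sends cosimplicial algebras and bimodules to dg algebras and bimodules, and $\nabla$ respects these structures.
\item $\nabla$ corresponds to surjections $\sK C\otimes\sK C'\to\sK(C\otimes C')$. Through them, $\sK$ sends dg algebras and bimodules in nonnegative degrees to cosimplicial ones, and $\sN\sK B=B$ as dg algebras.
\end{itemize}

A simplicial object $V$ in cosimplicial vector spaces is \emph{finite} if its normalized double complex is finite dimensional. We write $\Tot V$ for the total complex. Finite objects are closed under levelwise tensor products. Cosimplicial spaces are regarded as constant in the simplicial direction. Combining $\nabla$ with the simplicial Alexander-Whitney map gives a natural quasi-isomorphism
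\begin{equation}\label{eq:EZ}
\nabla:\Tot(V_1\otimes\cdots\otimes V_r)\to\Tot V_1\otimes\cdots\otimes\Tot V_r.
\end{equation}
If each $V_i$ is a simplicial bimodule over a cosimplicial algebra, then \eqref{eq:EZ} is a map of dg bimodules along the corresponding map of dg algebras.

\subsection{Brauer quotients}
From now on $G=\Sy_d$. For a $p$-subgroup $Q\le G$ and a $kG$-module $Y$, put
$$\Br_QY=Y^Q\Big/\sum\nolimits_{Q'<Q}\operatorname{Tr}_{Q'}^Q(Y^{Q'}).$$
If $G$ permutes a basis of $Y$, then the $Q$-fixed basis elements give a basis of $\Br_QY$. There are natural maps $\Br_QY\otimes\Br_QY'\to\Br_Q(Y\otimes Y')$, so $\Br_Q$ preserves algebras and bimodules. A \emph{$p$-permutation module} is a direct summand of a finite dimensional permutation module.

\begin{theorem}[{\cite[\S6]{Bo}, see also \cite{BG}}]\label{thm:Bouc}
A bounded complex $Y$ of $p$-permutation $kG$-modules is contractible if and only if $\Br_QY$ is acyclic for every $p$-subgroup $Q$, including $Q=1$.
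\end{theorem}

\begin{lemma}\label{lem:Brpower}
Let $O$ be the set of orbits of $Q$ on $\{1,\dots,d\}$. For a finite dimensional space $V$ there is an isomorphism $V^{\otimes O}\cong\Br_Q(V^{\otimes d})$, natural in $V$ and compatible with tensor products. The weights in the factor indexed by $o\in O$ are multiplied by $|o|$.
\end{lemma}
\begin{proof}
Send $\bigotimes_ov_o$ to the class of $\bigotimes_ov_o^{\otimes o}$. The difference $(v+v')^{\otimes o}-v^{\otimes o}-v'^{\otimes o}$ is a sum of traces from proper subgroups, since $Q$ is transitive on $o$. Also $\lambda^{|o|}=\lambda$ for $\lambda\in k$. So the map is well defined. It sends a basis to the basis of fixed tensors, and its compatibilities are clear from the formula.
\end{proof}

\subsection{Turner doubles}
Fix $e\ge2$ and $n\ge d\ge1$. If $e=2$, let $Z_\ZZ=\ZZ[c]/(c^2)$ with $c$ of degree two. If $e>2$, let $Z_\ZZ$ be the path algebra of the double of a quiver of type $A_{e-1}$, graded by length, subject to the following relations. Paths of length three vanish, paths of length two vanish unless they are cycles, and the cycles of length two at one vertex are equal. This is the \emph{zigzag algebra}.

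Put $A_\ZZ=M_n(Z_\ZZ)$, with the basis $\mathfrak B$ given by matrix units and paths. The product of $A_\ZZ^{\otimes d}$ and the action of $G$ on it follow the Koszul sign rule.

\begin{definition}\label{def:T}
For $\mathbf x=(x_1,\dots,x_d)\in\mathfrak B^d$, let $G_{\mathbf x}^0$ be the group of permutations that stabilize $\mathbf x$ and fix every $i$ with $|x_i|>0$. Put
$$\eta_{\mathbf x}=\sum\nolimits_{g\in G/G^0_{\mathbf x}}g(x_1\otimes\cdots\otimes x_d).$$
The span $T_\ZZ$ of the $\eta_{\mathbf x}$ is a graded subring of $(A_\ZZ^{\otimes d})^G$, the \emph{Turner double}. We write $Z$, $A$, $T$ for the reductions modulo $p$, and $T_F=T\otimes F$.
\end{definition}

Thus $\eta_{\mathbf x}$ vanishes if an element of degree one is repeated. Otherwise it is the signed orbit sum, multiplied by the factorials of the multiplicities of the elements of degree two. For the agreement with Turner's definition, see \cite{EK2,KM}. We need three known results.

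\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] \cite{CR,EK1} Let $F$ be a field of characteristic $p$, and let $q\in F^\times$ have quantum characteristic $e$. Each block of $H_q(\Sy_m)$ of weight $d\ge1$ is derived equivalent to $T_F$.
\item[(b)] \cite{AB} Schur algebras have finite global dimension. Hence so does $T_0=(A_0^{\otimes d})^G$, which is a product of tensor products of Schur algebras.
\item[(c)] \cite{EH,Ri1} The Brauer tree algebra $Z$ is isomorphic to its $(2e-2)$-th syzygy as a bimodule.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:period}
Put $\ell=2e-2$. There is an exact sequence of graded $A$-bimodules
$$0\to A\sh{2e}\to P_{\ell-1}\to\cdots\to P_0\to A\to0$$
in which the $P_i$ are finitely generated, projective and nonnegatively graded.
\end{lemma}
\begin{proof}
By Morita equivalence we may replace $A$ by $Z$. Take a minimal graded bimodule resolution. Since $Z$ is indecomposable, Theorem \ref{thm:known}(c) shows that the $\ell$-th syzygy is $Z\sh w$ for some $w$.

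To find $w$, let $L_i$ be the simple module at the vertex $i$. For $1\le i\le e-2$, the $i$-th syzygy of $L_1$ has length two, top $L_{i+1}\sh i$ and socle $L_i\sh{i+1}$. The $(e-1)$-th syzygy is then $L_{e-1}\sh e$. By symmetry the $\ell$-th syzygy is $L_1\sh{2e}$, so $w=2e$.
\end{proof}

\section{Iterated mapping cones over Turner doubles}

This section has two aims. One is to lift the resolution in Lemma \ref{lem:period} to a model of $T$. The other is to decide when an iterated mapping cone of lifted maps is finite.

\subsection{Lifting the resolution}
Put
$$\bA=\sK(A^{\dg}),\qquad \bR=\sN(\bA^{\otimes d}).$$
Then $\bR$ is a finite dimensional dg algebra. The group $G$ acts on it by permuting the tensor factors, and no signs are involved. Its weight zero part is $R_0=A_0^{\otimes d}$.

\begin{lemma}\label{lem:model}
The map $\nabla$ induces a quasi-isomorphism of dg algebras $\bR^G\to T^{\dg}$.
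\end{lemma}

The proof is given in Section \ref{sec:proofs}.

Let $S^i=\Delta^i/\partial\Delta^i$ be the simplicial sphere. Let $U$ be the cosimplicial space of $k$-valued functions on $S^2$ that vanish at the base point, placed in weight $2e$. Then $\sN U=k[-2]\sh{2e}$.

\begin{lemma}\label{lem:span}
There are a finite simplicial $\bA$-bimodule $\bP$ with nonnegative weights and bimodule maps
$$\pi:\bP\to\bA,\qquad\chi:\bP\to\bA\otimes U,$$
such that $\Tot\pi$ is a quasi-isomorphism and the cone of $\Tot\chi$ is a perfect dg $A^{\dg}$-bimodule.
\end{lemma}
\begin{proof}
Let $P$ be the complex $A\sh{2e}\to P_{\ell-1}\to\cdots\to P_0$. It has an augmentation to $A$ and a projection onto its top term. Apply $\sK((-)^{\dg})$ to each term, and then apply the simplicial Dold-Kan functor. This gives a finite simplicial $\bA$-bimodule $\bP'$ with maps
$$\pi':\bP'\to\bA,\qquad \chi':\bP'\to\sK\big((A\sh{2e})^{\dg}\big)\otimes\Sigma,$$
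where $\Sigma$ is the simplicial space whose normalization is $k$ in homological degree $\ell$. The map $\Tot\pi'$ is a quasi-isomorphism. The map $\Tot\chi'$ is surjective, and its kernel is filtered by shifts of the $P_i^{\dg}$, so its cone is perfect.

Consider the double complex of weight $2e$ with basis $v_0,\dots,v_\ell,v_0',\dots,v'_{\ell-1}$. Here $v_i$ has cosimplicial degree $i+2$, $v_i'$ has cosimplicial degree $i+3$, and both have simplicial degree $i$. The cosimplicial differential sends $v_i$ to $v_i'$ and the simplicial differential sends $v_{i+1}$ to $v'_i$, for $0\le i<\ell$. All other differentials are zero. The total cohomology is spanned by a cocycle $\sum_i\pm v_i$. Let $U'$ be the corresponding finite object. Projecting onto $v_0$ and onto $v_\ell$ gives surjections
$$U\longleftarrow U'\longrightarrow\sK(k[-2e]\sh{2e})\otimes\Sigma,$$
and both are quasi-isomorphisms on $\Tot$.

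The second surjection and the monoidal structure of $\sK$ give a surjection of bimodules
$$\rho:\bA\otimes U'\to\sK\big((A\sh{2e})^{\dg}\big)\otimes\Sigma.$$
By \eqref{eq:EZ}, $\Tot\rho$ is a quasi-isomorphism. Let $\bP$ be the fibre product of $\chi'$ and $\rho$. Then $\Tot\bP\to\Tot\bP'$ is a surjection with acyclic kernel. Take for $\pi$ the composite $\bP\to\bP'\to\bA$, and for $\chi$ the composite $\bP\to\bA\otimes U'\to\bA\otimes U$.
\end{proof}

We obtain an operator
$$X=\nabla\circ\Tot\chi\circ(\Tot\pi)^{-1}:A^{\dg}\to A^{\dg}[-2]\sh{2e}$$
with perfect cone. By Lemma \ref{lem:kos},
\begin{equation}\label{eq:A}
E_{A^{\dg}}(A_0,A_0^*)\text{ is finitely generated over }k[X].
\end{equation}
It is infinite dimensional, since $A$ has infinite global dimension.

Now put $\bY=\Tot(\bP^{\otimes d})$. It is a finite dimensional $G$-equivariant dg $\bR$-bimodule, with a map $\pi_d:\bY\to\bR$ induced by $\pi^{\otimes d}$. In the rest of this section, $\Phi$ denotes either the functor $(-)^G$ or one of the functors $\Br_Q$.

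\begin{lemma}\label{lem:pid}
The map $\Phi(\pi_d)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Normalization is a natural direct summand, so it commutes with $\Br_Q$. By Lemma \ref{lem:Brpower}, $\Br_Q(\pi_d)=\Tot(\pi^{\otimes O})$, which is a quasi-isomorphism by \eqref{eq:EZ}. The cone of $\pi_d$ is a bounded complex of $p$-permutation modules. By Theorem \ref{thm:Bouc} it is contractible, so its $G$-invariants are acyclic.
\end{proof}

Consequently, an equivariant map of dg bimodules $f:\bY\to\bR[i]\sh t$, with $i$ even and $t>0$, defines an operator
$$f^\Phi=\Phi(f)\circ\Phi(\pi_d)^{-1}$$
on $\Phi\bR$. We write $f^G$ and $f^Q$ in the two cases.

\subsection{Iterated mapping cones}
Call a $G$-equivariant right $R_0$-module \emph{admissible} if it is an equivariant direct summand of a finite sum of copies of $R_0$. Admissible modules are $p$-permutation modules.

\begin{lemma}\label{lem:adm}
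\begin{enumerate}
\item[(a)] Every homogeneous component of $\bR$ and of $\bY$ is admissible.
\item[(b)] Let $Y$ be admissible and $Y'$ be an equivariant $R_0$-bimodule. Then $\Phi Y$ is projective over $\Phi R_0$, and the natural map
$$\Phi Y\otimes_{\Phi R_0}\Phi Y'\to\Phi(Y\otimes_{R_0}Y')$$
is bijective. If $Y'$ is admissible, so is $Y\otimes_{R_0}Y'$.
\item[(c)] The functor $(-)^G$ from admissible modules to $T_0$-modules is fully faithful.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each component is a summand of $M^{\otimes d}$ for a finite dimensional right $A_0$-module $M$. Decompose $M$ into simple modules, and decompose $M^{\otimes d}$ according to the multiset of simple summands that occur in a tensor. Each piece is an equivariant summand of $M_1^{\otimes d}$, where $M_1$ is a sum of at most $d$ simple modules. Every simple module has multiplicity $n\ge d$ in $A_0$. So $M_1$ is a summand of $A_0$, and $M_1^{\otimes d}$ is a summand of $R_0$.

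(b, c) The statements are additive in $Y$, and they are clear for $Y=R_0$.
\end{proof}

Put $\mathcal E^\Phi=E_{\Phi\bR}(\Phi R_0,(\Phi R_0)^*)$, written $\mathcal E^G$ or $\mathcal E^Q$ in the two cases.

\begin{theorem}\label{thm:cone}
Let $f_\nu:\bY\to\bR[i_\nu]\sh{t_\nu}$, for $1\le\nu\le s$, be equivariant maps of dg bimodules with $i_\nu$ even and $t_\nu>0$. Then $\mathcal E^G$ is finitely generated over $k[f_1^G,\dots,f_s^G]$ if and only if $\mathcal E^Q$ is finitely generated over $k[f_1^Q,\dots,f_s^Q]$ for every $p$-subgroup $Q$.
\end{theorem}
\begin{proof}
Let $\bR_+$ be the part of $\bR$ of positive weight. For a right dg module $Y$ and a left dg module $Y'$, consider the relative bar construction
$$Y\boxtimes Y'=\bigoplus\nolimits_{j\ge0}Y\otimes_{R_0}(\bR_+[1])^{\otimes_{R_0}j}\otimes_{R_0}Y'.$$
Let $C_\nu$ be the mapping cone of $f_\nu$, and form
$$\Omega=R_0\boxtimes C_1\boxtimes\cdots\boxtimes C_s\boxtimes R_0.$$
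The weight $t$ part $\Omega_t$ is finite dimensional. By Lemma \ref{lem:adm}(a,b), it is a bounded complex of admissible modules.

By Lemma \ref{lem:adm}(b), $\Phi$ turns each $\boxtimes$ into the bar construction of $\Phi\bR$ relative to $\Phi R_0$. The left factor and $\Phi\bR_+$ are, in each weight, bounded complexes of projective right $\Phi R_0$-modules. So this bar construction computes the derived tensor product. By Lemma \ref{lem:pid}, $\Phi C_\nu$ is a cone of $f_\nu^\Phi$. Therefore
$$\Phi\Omega\simeq\big(\Phi R_0\kos(f_1^\Phi,\dots,f_s^\Phi)\big)\otimes^L_{\Phi\bR}\Phi R_0 .$$
By Lemma \ref{lem:kos}, $\mathcal E^\Phi$ is finitely generated if and only if $\Phi\Omega_t$ is acyclic for all large $t$.

There are finitely many $Q$. By Theorem \ref{thm:Bouc}, the condition holds for all $\Br_Q$ if and only if $\Omega_t$ is contractible for large $t$. In that case $\Omega_t^G$ is acyclic. Conversely, if $\Omega_t^G$ is acyclic, then it is contractible, being a bounded complex of projective $T_0$-modules. Then $\Omega_t$ is contractible by Lemma \ref{lem:adm}(c).
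\end{proof}

The advantage of the Brauer quotients is that they involve only ordinary tensor powers. Let $A_o$ be $A^{\dg}$ with weights multiplied by $|o|$. By Lemma \ref{lem:Brpower}, there is a quasi-isomorphism of dg algebras
\begin{equation}\label{eq:BQ}
\nabla:\Br_Q\bR=\sN(\bA^{\otimes O})\to B_Q:=\bigotimes\nolimits_{o\in O}A_o.
\end{equation}
Let $X_o$ be the operator on $B_Q$ given by $X$ in the factor $o$. By the K\"unneth formula, $\mathcal E^Q$ is the tensor product over $O$ of copies of the module in \eqref{eq:A}. Hence
\begin{equation}\label{eq:EQ}
\mathcal E^Q\text{ is a finitely generated }k[X_o\mid o\in O]\text{-module of Krull dimension }|O|.
\end{equation}

\begin{example}\label{exa:one}
Let $p=2$, $e=3$ and $d=2$. If $q\in F$ is a primitive cube root of unity, then $T_F$ is derived equivalent to the principal block of $H_q(\Sy_6)$. The resolution in Lemma \ref{lem:period} has length four and top term $A\sh6$. There are two $2$-subgroups. For $Q=1$, the algebra $B_Q$ is $A^{\dg}\otimes A^{\dg}$, with operators $X_1,X_2$ of weight $6$. For $Q=G$, it is a single copy of $A^{\dg}$, with one operator $X_{12}$ of weight $12$.
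\end{example}

\section{Hochschild cohomology of Hecke algebras}

In this section, we construct maps $f_\nu$ that satisfy the condition of Theorem \ref{thm:cone}, and then deduce the main results.

\subsection{Cohomology operators}
Put $W=k\oplus U$, with $k$ constant of weight zero. Then $(\pi,\chi)$ is a map $\bP\to\bA\otimes W$, and
$$W^{\otimes d}=\bigoplus\nolimits_{J\subseteq\{1,\dots,d\}}U^{\otimes J}.$$
Fix $a\ge0$ and $b\ge1$ with $bp^a\le d$. Let $\beta$ be an unordered family of $b$ disjoint subsets of $\{1,\dots,d\}$, each of size $p^a$, and let $J$ be their union. Define
$$\varphi_\beta:\sN(W^{\otimes d})\to\sN(U^{\otimes J})\to\sN(U^{\otimes\beta})\xrightarrow{\ \nabla\ }k[-2b].$$
The first map is the projection. The second multiplies together the functions indexed by each member of $\beta$. Since $\nabla$ is symmetric and $\sN U$ lies in even degree, no ordering of $\beta$ is needed. The map $\varphi_\beta$ vanishes outside weight $2ebp^a$. Summing over all $\beta$ gives a $G$-invariant chain map
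$$\varphi_{a,b}=\sum\nolimits_\beta\varphi_\beta:\sN(W^{\otimes d})\to k[-2b]\sh{2ebp^a}.$$
We then have an equivariant map of dg $\bR$-bimodules
$$f_{a,b}:\bY\xrightarrow{(\pi,\chi)^{\otimes d}}\sN(\bA^{\otimes d}\otimes W^{\otimes d})\xrightarrow{\ \nabla\ }\bR\otimes\sN(W^{\otimes d})\xrightarrow{1\otimes\varphi_{a,b}}\bR[-2b]\sh{2ebp^a}.$$
By Lemma \ref{lem:model}, the operator $f_{a,b}^G$ is a class
$$c_{a,b}\in\HH^{2b(ep^a-1)}(T).$$

\begin{lemma}\label{lem:Brc}
Under \eqref{eq:BQ}, the operator $f_{a,b}^Q$ corresponds to the $b$-th elementary symmetric polynomial in the $X_o$ with $|o|=p^a$.
\end{lemma}

This lemma is also proved in Section \ref{sec:proofs}.

\subsection{Finite generation}
Let $\mathcal S$ be the polynomial ring over $k$ in the $c_{a,b}$, for $a\ge0$, $b\ge1$ and $bp^a\le d$.

\begin{theorem}\label{thm:T}
The algebra $\HH^*(T)$ and the modules $\Ext_T^*(M,M')$, for all finite dimensional $M,M'$, are finitely generated $\mathcal S$-modules. This fails if any one of the $c_{a,b}$ is omitted.
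\end{theorem}
\begin{proof}
Let $Q$ be a $p$-subgroup. Every orbit has size a power of $p$, and at most $d/p^a$ orbits have size $p^a$. By Lemma \ref{lem:Brc}, the $f_{a,b}^Q$ include all elementary symmetric polynomials in each group of variables $\{X_o\mid |o|=p^a\}$. The ring $k[X_o\mid o\in O]$ is a finite module over the subring that they generate. By \eqref{eq:EQ}, $\mathcal E^Q$ is finitely generated over the $f_{a,b}^Q$. Theorem \ref{thm:cone} and Lemma \ref{lem:model} now show that
$$\mathcal E^G=\Ext^*_T(T_0,T_0^*)$$
is finitely generated over $\mathcal S$.

Every simple $T$-module is a $T_0$-module. By Theorem \ref{thm:known}(b), it has a finite resolution by summands of sums of copies of $T_0$, and a finite coresolution by summands of sums of copies of $T_0^*$. Since $\mathcal S$ is noetherian, long exact sequences give finite generation of $\Ext_T^*(M,M')$, first for simple and then for all finite dimensional $M,M'$.

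As $k$ is perfect, each simple $T$-bimodule is a summand of some $\Hom_k(M,M')$, and
$$\HH^*(T,\Hom_k(M,M'))\cong\Ext^*_T(M,M')$$
as $\HH^*(T)$-modules. A composition series of the bimodule $T$ then shows that $\HH^*(T)$ is finitely generated over $\mathcal S$.

Finally, suppose that $c_{a,b}$ is omitted. Let $Q=(\ZZ/p^a)^b$ act regularly on each of $b$ disjoint sets of size $p^a$, and fix the other points. By Lemma \ref{lem:Brc}, exactly $|O|$ of the operators $f^Q_{a',b'}$ are nonzero polynomials, and $f^Q_{a,b}$ is one of them. By \eqref{eq:EQ}, $\mathcal E^Q$ is not finitely generated over the others. By Theorem \ref{thm:cone}, neither is $\mathcal E^G$.
\end{proof}

\begin{theorem}\label{thm:H}
Let $F$ be a field of characteristic $p>0$ and $q\in F^\times$. Then $H_q(\Sy_m)$ satisfies (Fg).

More precisely, let $e$ be the quantum characteristic and $\Lambda$ be a block of weight $d\ge1$. There are classes $c_{a,b}\in\HH^{2b(ep^a-1)}(\Lambda)$, for $a\ge0$, $b\ge1$ and $bp^a\le d$, such that $\HH^*(\Lambda)$ and all $\Ext^*_\Lambda(M,M')$ with $M,M'$ finite dimensional are finitely generated over $F[c_{a,b}]$.
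\end{theorem}
\begin{proof}
Split semisimple algebras satisfy (Fg), so it suffices to prove the second statement. Hochschild cohomology and $\Ext$ commute with extension of scalars. Since $k$ is perfect, each simple $T_F$-module is a summand of $M\otimes F$ for a simple $T$-module $M$. So the finiteness in Theorem \ref{thm:T} holds for $T_F$ and $\mathcal S\otimes F$. By long exact sequences, it also holds when $M,M'$ are bounded complexes of finite dimensional modules.

By Theorem \ref{thm:known}(a) and \cite{Ri2}, there is a two-sided tilting complex between $\Lambda$ and $T_F$. It induces an isomorphism $\HH^*(\Lambda)\cong\HH^*(T_F)$ that is compatible with the actions on morphisms in the bounded derived categories (see also \cite{KPS}). We transport the classes $c_{a,b}$ along this isomorphism.
\end{proof}

So the support variety theory of \cite{EHSST,SS} applies to these Hecke algebras. We record two consequences.

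\begin{corollary}
Let $M$ be a finite dimensional module over $H=H_q(\Sy_m)$, in characteristic $p>0$. Then $\Ext^*_H(M,M)$ is a finitely generated noetherian algebra, and $M$ has finite complexity. If $M$ is not projective, then $\Ext_H^i(M,M)\ne0$ for infinitely many $i$.
\end{corollary}
\begin{proof}
The first sentence is immediate from Theorem \ref{thm:H}. If $\Ext^*_H(M,M)$ is bounded, then the $c_{a,b}$ act nilpotently on each $\Ext^*_H(M,M')$, which is therefore finite dimensional. So $M$ has finite projective dimension. Since $H$ is self-injective, $M$ is projective.
\end{proof}

\begin{corollary}\label{cor:B}
Let $F$ be a field of characteristic $p>0$, and let $u,q\in F^\times$ satisfy $u\ne-q^i$ for all $|i|<m$. Then the Hecke algebra of type $B_m$ with parameters $(u,q)$ satisfies (Fg).
\end{corollary}
\begin{proof}
By \cite{DJ}, it is Morita equivalent to $\prod_{j=0}^mH_q(\Sy_j)\otimes_F H_q(\Sy_{m-j})$. Hecke algebras of symmetric groups are split, so the simple modules of each factor are tensor products of simple modules. Apply Theorem \ref{thm:H} and the K\"unneth formula.
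\end{proof}

\begin{example}
We return to Example \ref{exa:one}. The classes $c_{0,1}$, $c_{0,2}$, $c_{1,1}$ have degrees $4$, $8$, $10$. The corresponding operators on $B_Q$ are
$$X_1+X_2,\quad X_1X_2,\quad 0\qquad(Q=1),\qquad\qquad 0,\quad 0,\quad X_{12}\qquad(Q=G).$$
The first two classes are the analogues of those that suffice in characteristic zero. They vanish at $Q=G$, so the class of degree $10$ is needed for the principal block of $H_q(\Sy_6)$ in characteristic two.
\end{example}

\section{Proof of Lemma \ref{lem:model} and Lemma \ref{lem:Brc}}\label{sec:proofs}

For a pointed simplicial set, the normalized cochains of its reduced function module have a basis given by the characteristic functions of the nondegenerate simplices other than the base point. Tensor products of such function modules correspond to smash products.

We will also use the following observation. The nondegenerate simplices of top dimension in $S^{i_1}\wedge\cdots\wedge S^{i_r}$ are the shuffles. If $i_j=i_{j'}>0$ with $j\neq j'$, then the $j$-th and $j'$-th coordinates of a shuffle are different, because they are surjections that jump at disjoint sets of places.

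\begin{proof}[Proof of Lemma \ref{lem:model}]
We work over $\ZZ$ first. Put $\bR_\ZZ=\sN(\sK(A_\ZZ^{\dg})^{\otimes d})$. The cosimplicial group $\sK(A_\ZZ^{\dg})$ consists of the reduced functions on $\bigvee_{x\in\mathfrak B}S^{|x|}$. Hence $\bR_\ZZ$ is the complex of reduced normalized cochains on
$$\bigvee\nolimits_{\mathbf x\in\mathfrak B^d}S^{|x_1|}\wedge\cdots\wedge S^{|x_d|},$$
and $G$ permutes its basis. So $\bR_\ZZ^G$ is the cochain complex of the orbit space, and $\bR^G=\bR_\ZZ^G\otimes k$.

The orbit space is the wedge, over all families $(l_x)_{x\in\mathfrak B}$ of nonnegative integers with sum $d$, of the spaces
$$\bigwedge\nolimits_{x\in\mathfrak B}(S^{|x|})^{\wedge l_x}/\Sy_{l_x}.$$
This summand has weight $\sum_xl_x|x|$. For $l\geq1$, the space $(S^i)^{\wedge l}/\Sy_l$ is the quotient $\mathrm{SP}^l(S^i)/\mathrm{SP}^{l-1}(S^i)$ of symmetric products. There are three cases.
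\begin{itemize}
\item If $i=0$, it is $S^0$.
\item If $i=1$, it is $S^1$ for $l=1$. It is contractible for $l\ge2$, since $S^1\to\mathrm{SP}^l(S^1)$ is a homotopy equivalence.
\item If $i=2$, it is $\mathbb{CP}^l/\mathbb{CP}^{l-1}=S^{2l}$.
\end{itemize}
Thus the cohomology of $\bR_\ZZ^G$ is torsion free, and in weight $t$ it is concentrated in degree $t$.

The map $\nabla:\bR_\ZZ\to(A_\ZZ^{\dg})^{\otimes d}$ is an equivariant quasi-isomorphism of dg algebras. Its restriction to invariants is therefore a rational quasi-isomorphism. By torsion freeness, the restriction is injective on cohomology.

It remains to find the image. In weight $t$, the top degree of $\bR_\ZZ$ is $t$, so all elements of that degree are cocycles. A basis in this degree is given by the pairs $(\mathbf x,\tau)$ with $\sum_i|x_i|=t$ and $\tau$ a shuffle. The map $\nabla$ sends $(\mathbf x,\tau)$ to $\pm x_1\otimes\cdots\otimes x_d$. By the observation above, the stabilizer of $(\mathbf x,\tau)$ in $G$ is $G_{\mathbf x}^0$. So the orbit sum of $(\mathbf x,\tau)$ is sent to $\pm\eta_{\mathbf x}$, and the image is $T_\ZZ$.

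Hence $\bR^G_\ZZ\to T_\ZZ^{\dg}$ is a quasi-isomorphism between bounded complexes of free abelian groups. It remains one after reduction modulo $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Brc}]
By Lemma \ref{lem:Brpower}, $\Br_Q\sN(W^{\otimes d})=\sN(W^{\otimes O})$. Through $\nabla$, its cohomology is $(\sN W)^{\otimes O}$. This has a basis $u_I$ indexed by the subsets $I\subseteq O$, where $u_I$ has degree $2|I|$. Let $\bar\varphi$ be the map induced on cohomology by $\Br_Q(\varphi_{a,b})$. We claim that
\begin{equation}\label{eq:phi}
\bar\varphi(u_I)=\begin{cases}1&\text{if $I$ consists of $b$ orbits, each of size $p^a$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The map $\Br_Q(\varphi_{a,b})$ is the restriction of $\sum_\beta\varphi_\beta$ to the span of the $Q$-fixed basis elements. Let $\beta$ have union $J$. Then $\varphi_\beta$ is supported on the images of the shuffles under the diagonal embedding $(S^2)^{\wedge\beta}\to(S^2)^{\wedge J}$. Two coordinates of such a simplex agree exactly when their indices lie in the same member of $\beta$. So the simplex is fixed by $Q$ only if every member of $\beta$ is $Q$-stable, and the other families contribute nothing.

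Suppose that every member of $\beta$ is $Q$-stable, and let $I$ be the set of orbits contained in $J$. The restriction of $\varphi_\beta$ is the composite
$$\sN(W^{\otimes O})\to\sN(U^{\otimes I})\to\sN(U^{\otimes\beta})\xrightarrow{\ \nabla\ }k[-2b],$$
where the middle map again multiplies within each member of $\beta$. The cohomology of $\sN(U^{\otimes I})$ lies in degree $2|I|$. So the composite is zero on cohomology unless $|I|=b$, that is, unless every member of $\beta$ is a single orbit. In that case the middle map is the identity, and $u_I$ is sent to $1$. This proves \eqref{eq:phi}.

Since $k$ is a field, $\Br_Q(\varphi_{a,b})$ is homotopic to $\bar\varphi\circ\nabla$. By Lemma \ref{lem:Brpower}, $\Br_Q(f_{a,b})$ is then homotopic, as a map of dg bimodules, to
$$\Tot(\bP^{\otimes O})\xrightarrow{(\pi,\chi)^{\otimes O}}\sN(\bA^{\otimes O}\otimes W^{\otimes O})\xrightarrow{\ \nabla\ }\sN(\bA^{\otimes O})\otimes\sN(W^{\otimes O})\xrightarrow{1\otimes\bar\varphi\nabla}\sN(\bA^{\otimes O})[-2b]\sh{2ebp^a}.$$
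Put $\theta=\nabla\circ\Tot(\pi,\chi):\Tot\bP\to A^{\dg}\otimes\sN W$. The map $\nabla$ is natural, associative and symmetric. Hence the composite above, followed by \eqref{eq:BQ}, equals
$$\Tot(\bP^{\otimes O})\xrightarrow{\ \nabla\ }(\Tot\bP)^{\otimes O}\xrightarrow{\theta^{\otimes O}}B_Q\otimes(\sN W)^{\otimes O}\xrightarrow{1\otimes\bar\varphi}B_Q[-2b]\sh{2ebp^a}.$$
In the same way, $\Br_Q(\pi_d)$ followed by \eqref{eq:BQ} equals $(\Tot\pi)^{\otimes O}\circ\nabla$.

By the definition of $X$, the morphism $\theta\circ(\Tot\pi)^{-1}$ is
$$(1,X):A^{\dg}\to A^{\dg}\oplus A^{\dg}[-2]\sh{2e}.$$
The component of its tensor power at $u_I$ is $\prod_{o\in I}X_o$. No signs occur, because all shifts are even. Therefore $f_{a,b}^Q$ corresponds to
$$\sum\nolimits_{I\subseteq O}\bar\varphi(u_I)\prod\nolimits_{o\in I}X_o,$$
and \eqref{eq:phi} completes the proof.
\end{proof}

\end{document}
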